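# Boundary concentration and energy quantization for sign-changing solutions of a two-dimensional nonlinear Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the solutions of $\Delta u=u$ in a smooth bounded domain $\Omega\subset\mathbb R^2$, with $\partial u/\partial\nu=|u|^{p-1}u$ on $\partial\Omega$, as $p\to+\infty$. We impose no sign condition and no bound on the number of peaks. A sequence of solutions splits into well separated standard bubbles, each of height $\sqrt e$ and energy $2\pi e/p$, if and only if it tends to zero in $L^2(\partial\Omega)$ and its energy grows subexponentially. In simply connected domains the first condition is automatic at high energy. In particular, and in contrast with the Lane–Emden problem, sign-changing solutions with a bounded number of bubbles form neither towers nor clusters. The main tool is a pointwise differential inequality satisfied on $\partial\Omega$ by every solution.

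## 1. Introduction

Let $\Omega\subset\mathbb R^2$ be a bounded domain of class $C^\infty$, with outer unit normal $\nu$. We are concerned with the behavior, for large $p$, of the nontrivial solutions $u_p$ of
$$\Delta u=u\ \text{ in }\Omega,\qquad \frac{\partial u}{\partial\nu}=|u|^{p-1}u\ \text{ on }\partial\Omega. \tag{1.1}$$
We call *energy* of $u_p$ the quantity
$$E_p:=\int_\Omega(|\nabla u_p|^2+u_p^2)\,dx=\int_{\partial\Omega}|u_p|^{p+1}\,d\sigma .$$

Takahashi [22] and Castro [4] showed that least energy solutions satisfy $pE_p\to2\pi e$ and have one boundary peak, whose height tends to $\sqrt e$. Its profile is
$$U(t_1,t_2)=\log\frac{4}{t_1^2+(t_2+2)^2},$$
which is harmonic in $\mathbb R^2_+$ and satisfies $\partial U/\partial\nu=e^U$. Positive solutions with any fixed number of peaks were constructed in [3]. Fourti [14], and then De Marchis, Fourti and Ianni [10], treated all positive solutions with $pE_p$ bounded.

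To state their result, let $G(x,y)=\frac1\pi\log\frac1{|x-y|}+H(x,y)$ be the Neumann Green function of $-\Delta+1$ with pole $y\in\partial\Omega$. For $\sigma\in\{\pm1\}^m$ and distinct points $x_i\in\partial\Omega$ put
$$\varphi_\sigma(x_1,\dots,x_m):=\sum_iH(x_i,x_i)+\sum_{i\ne j}\sigma_i\sigma_jG(x_i,x_j).$$

**Theorem I** ([14, 10]). *Let $u_p$ be positive solutions of (1.1) with $pE_p\le C$. Along a subsequence, $u_p$ concentrates at $m\ge1$ distinct boundary points, which form a critical point of $\varphi_{(1,\dots,1)}$. Near each of them $u_p$ has a peak with limit height $\sqrt e$ and profile $U$. Moreover $pE_p\to2\pi e\,m$.*

The two assumptions of this theorem leave two questions open.

- What happens to sign-changing solutions? Can bubbles of opposite signs accumulate at one point and destroy the quantization?
- What remains true when $pE_p\to+\infty$, so that the number of bubbles is unbounded?

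We answer by finding the exact conditions under which solutions of arbitrary sign are made of separated standard bubbles. Below, $p$ runs along a sequence tending to $+\infty$, and the conditions are
$$\log(1+E_p)=o(p), \tag{H1}$$
$$\|u_p\|_{L^2(\partial\Omega)}\to0. \tag{H2}$$
Both hold if $pE_p\le C$, and more generally if $u_p\rightharpoonup0$ weakly in $H^1(\Omega)$.

Let $X_p$ be the set of local maximum points of the restriction of $|u_p|$ to $\partial\Omega$ at which $|u_p|\ge1$. Set
$$m_p:=\#X_p,\qquad \Pi_p(r):=\min\Big\{1,\frac2p\log^+\frac1r\Big\}.$$

**Theorem 1.1.** *Let $u_p$ be nontrivial solutions of (1.1), of arbitrary sign, satisfying (H1) and (H2). Then $1\le m_p<\infty$ for $p$ large, and the following hold.*

*(i) $|u_p(\xi)|\to\sqrt e$ uniformly for $\xi\in X_p$, and $\|u_p\|_{L^\infty(\Omega)}\to\sqrt e$.*

*(ii) For any choice of $\xi_p\in X_p$, setting $\varepsilon_p:=(p|u_p(\xi_p)|^{p-1})^{-1}$,*
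$$p\Big(\frac{u_p(\Psi_p(\varepsilon_pt))}{u_p(\xi_p)}-1\Big)\to U(t)\quad\text{in }C^1_{loc}(\overline{\mathbb R^2_+}).$$
*Here $\Psi_p(t_1,t_2)$ is the point at distance $t_2$, along the inner normal, from the boundary point at arclength $t_1$ from $\xi_p$.*

*(iii) $pE_p=(2\pi e+o(1))\,m_p$.*

*(iv) The mutual distances of the points of $X_p$ are at least $e^{-o(p)}$.*

*(v) $|u_p|=\sqrt e\;\Pi_p(\operatorname{dist}(\cdot,X_p))+o(1)$ uniformly on $\partial\Omega$.*

*Conversely, (iii), (iv) and (v) imply (H1) and (H2).*

Condition (H2) does not follow from (H1). In the disc, the positive radial solution has bounded energy and boundary values tending to $1$. At high energy, however, (H2) is a consequence of the equation.

**Theorem 1.2.** *Let $u_p$ be solutions of (1.1) satisfying (H1) and*
$$\frac1p\int_\Gamma|u_p|^{p+1}\,d\sigma\to+\infty\quad\text{for every component }\Gamma\text{ of }\partial\Omega. \tag{H3}$$
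*Then (H2) holds. In particular, if $\Omega$ is simply connected, (i)–(v) hold for every sequence of solutions with $p\ll E_p\le e^{o(p)}$.*

When $pE_p$ is bounded we obtain the whole of Theorem I without the positivity assumption.

**Theorem 1.3.** *Let $u_p$ be nontrivial solutions of (1.1) with $pE_p\le C$. Then (i)–(v) hold. Along a subsequence, $m_p=m$ is constant and the points of $X_p$ converge to $m$ **distinct** points $\bar x_1,\dots,\bar x_m$. There are signs $\sigma_j$ such that*
$$pE_p\to2\pi e\,m,\qquad pu_p\to2\pi\sqrt e\sum_j\sigma_jG(\cdot,\bar x_j)\quad\text{in }C^1_{loc}(\overline\Omega\setminus\{\bar x_1,\dots,\bar x_m\}),$$
*and $(\bar x_1,\dots,\bar x_m)$ is a critical point of $\varphi_\sigma$.*

Sign-changing solutions occur in the whole range covered by Theorem 1.1.

**Corollary 1.4.** *(a) In every $\Omega$, least energy nodal solutions satisfy $pE_p\to4\pi e$. They have exactly one positive and one negative peak, and these stay apart.*

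*(b) Let $\Omega$ be the unit disc and let $k_p\ge1$ be integers with $\log k_p=o(p)$. There are sign-changing solutions satisfying (H1) and (H2) with $m_p=2k_p$ for $p$ large.*

It is instructive to compare with the Dirichlet problem for $-\Delta u=|u|^{p-1}u$ in the plane. For positive solutions, the analogue of Theorem I holds [11, 23]. Nodal solutions behave differently. The radial ones with two nodal regions form a tower of a regular and a singular bubble, with heights about $2.46$ and $1.18$ [16]. Further towers and clusters appear in [12, 19, 1]. The recent general analysis of Wang, Wei, Wu and Zhao [24], under a bound on the scaled energy, produces a tree of bubbles whose heights satisfy a system of relations. Theorem 1.3 shows that for (1.1) all such trees are trivial. Nodal boundary concentration for the exponential condition $\partial u/\partial\nu=\lambda\sinh u$ was studied in [18, 9].

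The rigidity comes from the following inequality, which involves no limit process and no energy bound. Primes denote derivatives with respect to arclength.

**Theorem 1.5.** *There is $C=C(\Omega)$ such that, for every $p>1$, every solution of (1.1) satisfies on $\partial\Omega$*
$$\frac2p\,uu''-(u')^2+|u|^{2p}\le C\|u\|_\infty^2\log\big(2+\|u\|_\infty^{p-1}\big).$$

Its proof combines Cotlar's identity [8] for the Hilbert transform, which here plays the role of all local Pohozaev identities, with a pointwise argument in the spirit of Córdoba and Córdoba [7]. The inequality makes $|u|^{-(p-1)/2}$ convex near each high peak. In Section 3 we deduce that a peak never carries more flux than a standard bubble, and we identify the profile $U$ without any classification theorem.

An exhaustion of the bubbles one by one is not available, since their number is unbounded. In Section 4 we instead maximize the harmonic extension of $u$ over the points that see at least the energy of almost one full bubble, and we blow up there. On a positive background, each negative concentration carries strictly more flux than the positive peak next to it, and this contradicts maximality. The constant $\sqrt e$ then comes from integrating the logarithmic tail of a bubble, as in [11, 10]. Appendix A contains the linear estimates. We do not describe here the sequences that violate (H1) or (H2).

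## 2. Notations

The letters $C,c$ denote positive constants independent of $p$, and all terms $o(1)$ are uniform with respect to the points involved. We drop the index $p$ from $u_p$. We write $\|u\|_2$ for the norm in $L^2(\partial\Omega)$, and $B_r(x)=(x-r,x+r)$. Solutions belong to $C^{2,\gamma}(\overline\Omega)$ for some $\gamma>0$, and $\|u\|_\infty$ is attained on $\partial\Omega$.

### 2.1. Reduction to the half-plane

Fix a component $\Gamma$ of $\partial\Omega$, of length $L$. Using arclength, we regard functions on $\Gamma$ as $L$-periodic functions on $\mathbb R$, and $\langle\cdot\rangle$ denotes their mean. Put
$$f=|u|^{p-1}u,\qquad F=\frac{|u|^{p+1}}{p+1}.$$
Let $\mathcal H$ be the Hilbert transform, with multiplier $-i\operatorname{sgn}k$, and let $|D|=\mathcal H\partial_x$. Thus
$$|D|\phi(x)=\frac1\pi\,\mathrm{p.v.}\!\int_{\mathbb R}\frac{\phi(x)-\phi(t)}{(x-t)^2}\,dt. \tag{2.1}$$
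By Lemma A.1, problem (1.1) gives
$$|D|u=f-b,\qquad \|b\|_{H^1(\Gamma)}\le C\|u\|_2,\qquad \||D|b\|_\infty+\|b'\|_{BMO}\le C\|u\|_\infty. \tag{2.2}$$
The function $u'b=F'-u'|D|u$ has zero mean. Let $-h$ be its primitive with zero mean. Writing $u'b=(ub)'-ub'$, we get
$$u'|D|u=(F+h)',\qquad \|h\|_\infty\le C\|u\|_\infty\|u\|_2,\qquad \|h\|_{L^2(\Gamma)}\le C\|u\|_2^2. \tag{2.3}$$

For $z=x+iy$ with $y>0$, let $W(z)=P_y*u(x)$ be the Poisson extension of $u|_\Gamma$, and let $g=p(W_x-iW_y)$. We introduce the *energy measure* $\mu$, the *flux measure* $\omega$, and the energy $N(z)$ seen from $z$:
$$d\mu=\frac{2p^2}\pi F\,dt,\qquad d\omega=\frac p\pi f\,dt,\qquad N(z)=\int_{\mathbb R}\frac{y^2}{|t-z|^2}\,d\mu(t)=2p^2y\,P_y*F(x).$$
Distinguishing the cases $|u|\ge\frac23$ and $|u|<\frac23$, we see that $|\omega|\le\mu+dt$ for $p$ large.

The function $g$ is holomorphic and periodic, vanishes as $y\to+\infty$, and has boundary values $p(u'+i|D|u)$. By (2.3), $\operatorname{Im}g^2=2p^2(F+h)'$ on $\mathbb R$. Hence $g^2=\frac{2p^2}\pi\int(F+h)(t-z)^{-2}dt$, and for $0<y\le1$
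$$g(z)^2=\int_{\mathbb R}\frac{d\mu(t)}{(t-z)^2}+\mathcal E(z),\qquad |\mathcal E(z)|\le Cp^2\|u\|_2\min\Big\{\frac{\|u\|_\infty}y,\frac{\|u\|_2}{y^{3/2}}\Big\}. \tag{2.4}$$
In particular
$$(py|\nabla W|)^2\le N(z)+Cp^2y\,\|u\|_\infty\|u\|_2. \tag{2.5}$$
From (2.2) we also have
$$y\operatorname{Im}g(z)=-pyW_y(z)=\int_{\mathbb R}\frac{y^2}{|t-z|^2}\,d\omega(t)+O(py\|u\|_2). \tag{2.6}$$
Finally, $N$ is increasing in $y$, and its values at points at bounded hyperbolic distance are comparable. For $0<y\le1$ and $r>0$,
$$N(z)\le CpE_p,\qquad N(x+iy)\le 2p^2y\sup_{B_r(x)}F+\frac{2y^2}{r^2}N(x+ir). \tag{2.7}$$

## 3. Selection of concentration points

### 3.1. The proof of Theorem 1.5

On the boundary, $\operatorname{Re}g^2=-\mathcal H\operatorname{Im}g^2$. This is Cotlar's identity $(u')^2-(|D|u)^2=-2\mathcal H(u'|D|u)$. Inserting (2.2), we find
$$(u')^2-f^2=-2|D|F-b^2+2[\mathcal H,b]u'.$$
By Lemma A.2 this gives
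$$\big|(u')^2-f^2+2|D|F\big|\le C\|u\|_\infty^2\log(2+\|u\|_\infty^{p-1}). \tag{3.1}$$

Fix a point $x$ and put $s_0=u(x)$. The function
$$s\mapsto\frac{|s|^{p+1}}{p+1}-\frac{s_0}p|s|^{p-1}s$$
has derivative $|s|^{p-1}(s-s_0)$. Whatever the sign of $s_0$, it therefore has a global minimum at $s_0$. So $F-\frac{s_0}pf$ has a global minimum at $x$, and (2.1) yields
$$|D|F(x)\le\frac{u(x)}p|D|f(x)=\frac{u(x)}p\big(-u''(x)+|D|b(x)\big).$$
We conclude by (3.1) and (2.2). ∎

### 3.2. A uniform bound

From now on we assume (H1), together with one of (H2) and (H3). By Hölder's inequality, $\|u\|_2\le C$.

**Lemma 3.1.** *Let $r_0<r_1\le p^{-3}\min\{1,\|u\|_\infty^{-1}\}$. Suppose that $N(x+ir_0)\ge N_0\ge1$ and that $|W(x+iy)|\le\beta$ for $r_0\le y\le r_1$. Then*
$$\log(r_1/r_0)\le Cp\beta N_0^{-1/2}+o(p).$$

*Proof.* Regard $W$ and $N$ on the vertical line as functions of $\ell=\log y$, and denote $d/d\ell$ by a dot. Then
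$$\dot N=\int\frac{2y^2(t-x)^2}{((t-x)^2+y^2)^2}\,d\mu(t).$$
The real part of (2.4) reads $p^2y^2(W_y^2-W_x^2)=N-\dot N+O(1/p)$. Hence
$$p|\dot W|\ge\tfrac12\sqrt N\quad\text{wherever }\dot N\le N/2. \tag{3.2}$$
Moreover $\dot N(\ell+s)\ge e^{-2s}\dot N(\ell)$ for $s\ge0$. So $\dot N(\ell)\ge N(\ell)/2$ implies $N(\ell+1)\ge\frac65N(\ell)$.

Start from $\ell_0=\log r_0$. Let $\ell_k'$ be the first $\ell\ge\ell_k$ at which $\dot N\ge N/2$, and put $\ell_{k+1}=\ell_k'+1$. Stop on reaching $\log r_1$. Then $N(\ell_k)\ge(6/5)^kN_0$, so by (2.7) and (H1) there are $o(p)$ steps. On $(\ell_k,\ell_k')$ the function $W$ is monotone by (3.2), and therefore
$$\ell_k'-\ell_k\le4p\beta(5/6)^{k/2}N_0^{-1/2}.$$
Summing over $k$ proves the lemma. ∎

**Proposition 3.2.** *There is $C_*$ such that $\|u\|_\infty\le C_*$.*

*Proof.* Suppose that $M=\|u\|_\infty=|u(\xi)|\to+\infty$, and put $\varepsilon=(pM^{p-1})^{-1}$. Since $N\le CM^2y/\varepsilon$, (2.5) gives $|\nabla W|\le CM/(p\sqrt{\varepsilon y})$. Thus $|u|\ge M(1-C/p)$ on $B_\varepsilon(\xi)$, and $N(\xi+i\varepsilon^{1/2})\ge cM^2$.

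By Jensen's inequality, $|W|^{p+1}\le CE_p/y$ for $y\le1$. So $|W|\le2M^{1/2}$ for $\varepsilon^{1/2}\le y\le1$. Lemma 3.1, with $r_0=\varepsilon^{1/2}$ and $r_1=\varepsilon^{1/4}$, gives
$$\tfrac14(p-1)\log M\le CpM^{-1/2}+o(p),$$
a contradiction. ∎

Consequently the right-hand sides in (3.1) and in Theorem 1.5 are $O(p)$, and
$$|\nabla W(z)|\le\frac{\sqrt{N(z)}}{py}+\frac C{\sqrt y}\qquad(0<y\le1). \tag{3.3}$$

### 3.3. Humps and bubbles

Put
$$\lambda=p|u|^{p-1},\qquad T=p^{7/4},\qquad K=p^2(1+E_p)=e^{o(p)}.$$
A *hump* is a connected component of $\{\lambda>T\}$.

**Lemma 3.3.** *There are numbers $\kappa=\kappa_p\to1$ such that, for $p$ large:*

*(a) Each hump $I$ is a bounded interval containing exactly one critical point $\xi$ of $u$, called its summit. With $\varepsilon=1/\lambda(\xi)$,*
$$\lambda(x)\le\frac{4\varepsilon}{4\varepsilon^2+\kappa^2(x-\xi)^2}\quad\text{on }I,\qquad\text{hence}\qquad|\omega|(I)\le\frac{2|u(\xi)|}\kappa. \tag{3.4}$$

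*(b) Let $J$ be an interval of length at most $1/T$ on which $|u|\ge1/\log p$. If $x\in J$ and $u'(x)=0$, then $\lambda\le2\lambda(x)$ on $J$. Moreover, the points of $J$ where $\lambda>2T$ lie in a single hump.*

*Proof.* Let $w=\lambda^{-1/2}$. Where $|u|\ge1/\log p$, Theorem 1.5 gives
$$\frac{w''}w=\frac{p-1}{2u^2}\Big(\frac{p+1}2(u')^2-uu''\Big)\ge\frac{p-1}{4p}\Big(\lambda^2-\frac{Cp^3}{u^2}\Big)\ge\frac{p-1}{4p}\big(\lambda^2-o(T^2)\big).$$

(a) On a hump $|u|>1$, so $w''\ge\kappa^2/(4w^3)$ with $\kappa\to1$. As $w$ is periodic and strictly convex on $I$, the hump is bounded and contains one critical point. The quantity $(w')^2+\kappa^2/(4w^2)$ is nondecreasing as one moves away from $\xi$. So $Y=w^2$ satisfies $(Y')^2\ge\kappa^2(Y-\varepsilon)/\varepsilon$. Integrating, $Y\ge\varepsilon+\kappa^2(x-\xi)^2/(4\varepsilon)$, which is (3.4).

(b) On $J$ we have $w''\ge-T^2w/4$. If $w'(x)=0$, Sturm comparison gives $w(t)\ge w(x)\cos(T(t-x)/2)\ge w(x)/\sqrt2$ for $t\in J$. The last assertion follows by applying this at a minimum point of $\lambda$ between two points where $\lambda>2T$. ∎

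A summit $\xi$ is *dominant* if $\varepsilon\le K^{-2}$ and $\lambda\le2/\varepsilon$ on $B_{K\varepsilon}(\xi)$. Such summits are found by a doubling argument, as in [20].

**Lemma 3.4.** *If $\lambda(x)\ge K^2$, there is a dominant summit $\xi$ with $\lambda(\xi)\ge\lambda(x)$ and $|\xi-x|\le3K/\lambda(x)$.*

*Proof.* By (3.4), the summit of the hump containing $x$ is within $3/\lambda(x)$ of $x$. If it is not dominant, then within a further distance $K/\lambda(x)$ there is a point where $\lambda>2\lambda(x)$, and we repeat from there. The process stops because $\lambda$ is bounded, and the displacements form a geometric series. ∎

**Lemma 3.5.** *Let $\xi$ be dominant summits, with humps $I$ and heights $M=|u(\xi)|$. Then*
$$z_p(\tau):=p\Big(\frac{u(\xi+\varepsilon\tau)}{u(\xi)}-1\Big)\to\log\frac4{4+\tau^2}$$
*locally uniformly, and $z_p$ is locally bounded in $C^{1/2}$. Moreover*
$$\mu(I)=4M^2+o(1),\qquad\omega(I)=2u(\xi)+o(1),\qquad W(\xi+iy)=u(\xi)+o(1)\ \text{ for }y\le\varepsilon.$$

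*Proof.* Fix $R>1$ and use (2.7) with $r=K\varepsilon/2$. For $|x-\xi|\le R\varepsilon$ and $y\le2R\varepsilon$ we obtain $N\le C_Ry/\varepsilon$. By (3.3), $|\nabla W|\le C_R/(p\sqrt{\varepsilon y})$ there. This proves the $C^{1/2}$ bound and the assertion on $W$. It also shows that $B_{R\varepsilon}(\xi)\subset I$ for $p$ large.

Let $\Theta(\tau)=F(\xi+\varepsilon\tau)/F(\xi)$ and $\Theta_\kappa(\tau)=4/(4+\kappa^2\tau^2)$. At $\xi$ we have $u'=0$ and $f^2\ge(p\varepsilon)^{-2}\ge p^6$. Hence (3.1) and (2.1) give
$$\int_{\mathbb R}\frac{1-\Theta}{\tau^2}\,d\tau=\frac\pi2+o(1)=\int_{\mathbb R}\frac{1-\Theta_\kappa}{\tau^2}\,d\tau+o(1).$$
By dominance and (2.7), $\int_{|\tau|>R}\Theta\,\tau^{-2}d\tau\le C/R+CpE_p/K^2$. Therefore
$$\int_{-R}^R\frac{\Theta_\kappa-\Theta}{\tau^2}\,d\tau\le\frac CR+o(1).$$
The integrand is nonnegative by (3.4). Since $R$ is arbitrary, every locally uniform limit of $\Theta$ equals $4/(4+\tau^2)$, which identifies the limit of $z_p$. The values of $\mu(I)$ and $\omega(I)$ follow by dominated convergence, using (3.4). ∎

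**Lemma 3.6.** *Let $\xi$ be dominant summits with $u(\xi)=M>0$. Suppose that $r\le p^{-3/2}$, $r/\varepsilon\to\infty$ and $N(\xi+ir)\le4M^2+o(1)$. Then $\mu(B_r(\xi)\setminus I)=o(1)$ and*
$$W(\xi+iy)=M-\frac{2M}p\log^+\frac y\varepsilon+o(1)\qquad\text{for }0\le y\le r.$$

*Proof.* The hump alone contributes $4M^2+o(1)$ to $N(\xi+ir)$. So $\mathbb R\setminus I$ contributes $o(1)$ to $N(\xi+iy)$ for all $y\le r$, which gives the first claim. Using $|\omega|\le\mu+dt$, (2.6), (3.4) and Lemma 3.5, we get
$$-pyW_y(\xi+iy)=2M+o(1)+O(\varepsilon/y)\qquad\text{for }\varepsilon\le y\le r.$$
Now integrate, observing that $\log(r/\varepsilon)\le Cp$. ∎

## 4. Refined analysis

### 4.1. Three preliminary lemmas

**Lemma 4.1.** *Fix $A>0$. Let $r\le p^{-3/2}$ and $N(x+ir)\le A$. Then $W=W(x+ir)+o(1)$ on $B_{2r}(x)\times\{r\}$. Moreover, every subinterval of $B_{2r}(x)$ of length $r/2$ contains a point $t$ such that the same holds on $\{t\}\times[0,r]$.*

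*Proof.* The first claim follows from (3.3). We have $\mu(B_{3r}(x))\le10A$. By the weak type maximal inequality, each subinterval contains a point $t$ with $\mu(B_\rho(t))\le CA\rho/r$ for all $\rho\le r$. Then $N(t+iy)\le CAy/r$ for $y\le r$, and we integrate (3.3). ∎

The next lemma says that, on a positive background, $u$ cannot dip without spending the energy of a full bubble.

**Lemma 4.2.** *In the setting of Lemma 4.1, suppose that $W(x+ir)\ge\delta$, with $\delta>0$ fixed. Then either*
$$u\ge W(x+ir)-o(1)\ \text{ on }B_r(x),\qquad\text{or}\qquad\mu\big(B_{2r}(x)\cap\{u<0\}\big)\ge(4e-o(1))\,r^{-2/p}.$$

*Proof.* By Lemma 4.1 there is a rectangle $Q=J\times(0,r)$, with $B_r(x)\subset J\subset B_{2r}(x)$, such that $W=W(x+ir)+o(1)$ on its top and lateral sides.

Suppose that $u\ge-1$ on $J$. Then $W_y=b-f<C_1$ on $J$. So the harmonic function $W+C_1(r-y)$ attains its minimum over $\overline Q$ on one of the other three sides. This gives the first alternative.

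Otherwise let $v=W^-\mathbf 1_Q\in H^1(\mathbb R^2_+)$ and $Y=\|v\|_{L^{p+1}(J)}$. By (2.2), $\|u'\|_{L^2(\Gamma)}\le C^p$. Hence $v\ge\frac12$ on a subinterval of $J$ of length $C^{-p}$, so that $Y\ge c$ and $r\ge C^{-p}$. Testing the equation of $W$ with $v$ and using Lemma A.4,
$$Y^{p+1}+O(r)=\int|\nabla v|^2\ge\frac{2\pi e-o(1)}p\,r^{-2/p}\,Y^2 .$$
Since $r=o(1/p)$, we first get $Y^{p+1}\ge c/p$, so $Y\ge1-o(1)$. Then $pY^{p+1}\ge(2\pi e-o(1))r^{-2/p}$, which is the second alternative. ∎

The last lemma is the only place where we need (H2) or (H3).

**Lemma 4.3.** *Given $\delta>0$, there are heights $y_1=y_1(p)$ satisfying*
$$e^{-o(p)}\le y_1\le C_\delta p^{-2},\qquad p^2y_1\|u\|_2\to0, \tag{4.1}$$
*with the following property for $p$ large. If $x$ is a maximum point of $W(\cdot+iy_1)$ and $W(x+iy_1)\ge\delta$, then $N(x+iy_1)\ge5e$.*

*Proof.* Let $\phi=W(\cdot+iy)$. Since $\operatorname{Im}g^2$ is the Poisson extension of its boundary values, $\phi'|D|\phi=(P_y*(F+h))'$. Apply Lemma A.3 at a maximum point $x$ of $\phi$. The integrand is nonnegative, and keeping only $s,s'\in(L,2L)$ we obtain
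$$P_y*F(x)\ge\langle F\rangle+c\big(\phi(x)-\langle u\rangle\big)^2-\|h\|_\infty .$$
Under (H2), if $\phi(x)\ge\delta$, the right-hand side is at least $c\delta^2/2$, and we take $y_1=C\delta^{-2}p^{-2}$. Under (H3), it is at least $\langle F\rangle-C$ with $\langle F\rangle\to+\infty$, and we take $y_1=5e/(p^2\langle F\rangle)$. ∎

### 4.2. Scaling around a maximum of the background

**Proposition 4.4.** *$W\to0$ uniformly on the set*
$$\mathcal R_0:=\{y\ge1/p\}\cup\{N(z)\ge4e\,y^{-2/p}\}.$$

*Proof.* Suppose not. Passing to a subsequence and possibly replacing $u$ by $-u$, we have $\sup_{\mathcal R_0}W\ge\delta>0$. Fix $\alpha\in(2,2\sqrt e)$ so close to $2\sqrt e$ that
$$C_*\big(1-2\log(\alpha/2)\big)<\delta. \tag{4.2}$$

*STEP 1. Choice of the point and blow-up.*

Let $y_1$ be as in Lemma 4.3, and put
$$\mathcal R=\{y\ge y_1\}\cup\{N(z)\ge\alpha^2y^{-2/p}\}\supset\mathcal R_0 .$$
Since $N\le C^py$, the set $\mathcal R$ is contained in $\{y\ge C^{-p}\}$. By the maximum principle, $W$ attains its maximum over $\mathcal R$ at a point $z_0=x_0+iy_0\in\partial\mathcal R$, and $W(z_0)\ge\delta$. If $y_0=y_1$, Lemma 4.3 would make $z_0$ an interior point of $\mathcal R$. Hence
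$$y_0<y_1,\qquad N(z_0)=\alpha^2\theta^2,\qquad\text{where }\theta:=y_0^{-1/p}\in[1,C].$$

For $\zeta\in\mathbb C$ with $\eta=\operatorname{Im}\zeta>0$ define
$$V_p(\zeta)=\frac p\theta\big(W(x_0+y_0\zeta)-W(z_0)\big).$$
Let $\mu_p$ and $\omega_p$ be the images of $\theta^{-2}\mu$ and $\theta^{-1}\omega$ under $t\mapsto(t-x_0)/y_0$. Then $\int(1+\tau^2)^{-1}d\mu_p=\alpha^2$ and $|\omega_p|\le C\mu_p+y_0\,d\tau$.

Along a subsequence, $\mu_p\to\bar\mu$ and $\omega_p\to\bar\omega$ locally weakly. The measures $(1+\tau^2)^{-1}\mu_p$ and $(1+\tau^2)^{-1}\omega_p$ converge on $\mathbb R\cup\{\infty\}$, with masses $A\ge0$ and $B\in\mathbb R$ at infinity. By (2.5), $V_p$ converges locally to a harmonic function $V$.

By (4.1), the error terms in (2.4) and (2.6) vanish in the limit. So $\gamma:=2\partial_\zeta V$ satisfies
$$\gamma(\zeta)^2=\int\frac{d\bar\mu(\tau)}{(\tau-\zeta)^2}+A,\qquad -\partial_\eta V=\operatorname{Im}\gamma=\int\frac{\eta\,d\bar\omega(\tau)}{|\tau-\zeta|^2}+B\eta. \tag{4.3}$$
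Also $\theta^{-2}N(x_0+y_0\zeta)$ converges to
$$n(\zeta):=\int\frac{\eta^2\,d\bar\mu(\tau)}{|\tau-\zeta|^2}+A\eta^2 .$$
The choice of $z_0$ gives
$$n(i)=\alpha^2,\qquad V\le0\ \text{ on }\{n>\alpha^2\}. \tag{4.4}$$

*STEP 2. We show that $A=B=0$ and that, for every $t\in\mathbb R$,*
$$\bar\omega(\{t\})^2=\bar\mu(\{t\}),\qquad\bar\omega(\{t\})\le\alpha. \tag{4.5}$$

As $\zeta\to\infty$ in the cone $|\operatorname{Re}\zeta|\le\eta$, we have $\gamma^2\to A$. In particular $\gamma$ stays bounded, so $B=0$. If $A>0$, then $\gamma$ tends to one of the real numbers $\pm\sqrt A$ in the cone. So $V\to+\infty$ along one of its sides, where $n\to+\infty$. This contradicts (4.4).

Let $\zeta=t+i\eta$ and $\eta\to0$. By (4.3), $(\eta\gamma)^2\to-\bar\mu(\{t\})$ and $\eta\operatorname{Im}\gamma\to\bar\omega(\{t\})$, which gives the identity in (4.5). If $\bar\omega(\{t\})>\alpha$, then $V(t+i\eta)\to+\infty$ while $n(t+i\eta)\to\bar\mu(\{t\})>\alpha^2$. This again contradicts (4.4).

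Consequently, at each point of the locally finite set
$$Z:=\{t:\bar\mu(\{t\})\ge4e\}$$
we have $\bar\omega(\{t\})\le-2\sqrt e$.

*STEP 3. On each component of $\mathbb R\setminus Z$ we have $0\le\bar\mu\le C\bar\omega$, and the total mass of $\bar\omega$ is at most $\alpha$.*

Let $t\notin Z$, and choose $\rho>0$ with $\bar\mu([t-2\rho,t+2\rho])<4e$. Apply Lemma 4.2 at $x=x_0+y_0t$ with $r=\rho y_0$. The second alternative fails, so $u\ge\delta/2$ on $B_r(x)$ for $p$ large.

Hence, if $J\subset\mathbb R\setminus Z$ is a compact interval, then $u\ge\delta/2$ on $J_p=x_0+y_0J$ for $p$ large. In particular $\mu_p\le C\omega_p$ on $J$. Since $y_0T\to0$, Lemma 3.3(b) shows that $\lambda\le2T$ on $J_p$ outside at most one hump $I$. The set $J_p\setminus I$ contributes $O(y_0T)=o(1)$ to $\omega_p$.

Let $\xi$ be the summit of $I$, if there is such a hump, and put $M=u(\xi)$. Up to a subsequence there are two cases.

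- If $\varepsilon/y_0\to0$, then by (3.4) the measure $\bar\omega$ has at most one atom, and no other mass, in the interior of $J$. This atom is at most $\alpha$ by (4.5).
- If $\varepsilon\ge cy_0$, then $M\le\theta+o(1)$. By (3.4), $\omega_p(J)\le2+o(1)<\alpha$.

Exhausting the component by such intervals proves the claim.

*STEP 4. We show that $Z=\emptyset$ and $\bar\omega=\alpha\delta_0$.*

If $[-R,R]$ contains $k$ points of $Z$, Steps 2 and 3 give
$$\bar\omega([-R,R])\le(k+1)\alpha-2\sqrt e\,k=\alpha-(2\sqrt e-\alpha)k. \tag{4.6}$$
By (4.3) and Fubini's theorem,
$$-\eta\,\partial_\eta V(i\eta)=\int_0^\infty\bar\omega([-R,R])\,\frac{2R\eta^2}{(R^2+\eta^2)^2}\,dR .$$
If $Z$ were infinite, this would tend to $-\infty$ as $\eta\to+\infty$. Then both $V(i\eta)$ and $n(i\eta)$ would tend to $+\infty$, against (4.4).

So $Z$ is finite, and by Step 3 the measures $\bar\mu$ and $\bar\omega$ are finite. Letting $\eta\to+\infty$ in (4.3) and using (4.6), we obtain
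$$\bar\omega(\mathbb R)^2=\bar\mu(\mathbb R)\ge n(i)=\alpha^2,\qquad\bar\omega(\mathbb R)\le\alpha .$$
If $\bar\mu(\mathbb R)>\alpha^2$, then $\bar\omega(\mathbb R)<-\alpha$. In that case $V(i\eta)\to+\infty$ and $n(i\eta)\to\bar\mu(\mathbb R)>\alpha^2$, again contradicting (4.4).

Thus $\bar\mu(\mathbb R)=n(i)=\alpha^2$, which forces $\bar\mu=\alpha^2\delta_0$. So $Z=\emptyset$, and $\bar\omega=\alpha\delta_0$ by Step 3 and (4.5).

*STEP 5. Conclusion.*

Take $J=[-1,1]$ in Step 3. The mass $\alpha$ must come from the hump $I$. By (3.4), $M/\theta\ge\alpha/2-o(1)$, and $\alpha/2>1$. Hence $\varepsilon\le e^{-cp}y_0$ and $\xi=x_0+o(y_0)$.

On $J_p$ we have $\lambda\le\max\{2T,1/\varepsilon\}$, and $K\varepsilon=o(y_0)$. So $\xi$ is dominant. Lemma 3.5 now gives $M/\theta\to\alpha/2$, and therefore $N(\xi+iy_0)=4M^2+o(1)$. By Lemma 3.6,
$$\delta\le W(z_0)=M-\frac{2M}p\log\frac{y_0}\varepsilon+o(1)=M\Big(1-2\log\frac\alpha2\Big)+o(1).$$
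This contradicts (4.2). ∎

**Corollary 4.5.** *For all fixed $s,S>0$, uniformly in $x$,*
$$N(x+ie^{-sp})\le4e+o(1), \tag{4.7}$$
$$|W(x+iy)|\le\frac{2\sqrt e}p\log\frac1y+o(1)\qquad\text{for }e^{-Sp}\le y\le1. \tag{4.8}$$

*Proof.* If (4.7) fails, then along a subsequence $N(x+ie^{-sp})\ge4e\cdot e^{2s'}$ for some fixed $s'\in(0,s]$. By monotonicity of $N$, we have $x+iy\in\mathcal R_0$ for all $y\ge e^{-s'p}$. Apply Lemma 3.1 with $r_0=e^{-s'p}$, $r_1=p^{-4}$ and $\beta=o(1)$. It gives $s'p=o(p)$, which is absurd.

For (4.8), fix $s>0$ and let $y\ge e^{-sp}$. Move upwards from $x+iy$ until meeting $\mathcal R_0$. Along the way $N\le4e\cdot e^{2s}$, so (3.3) and Proposition 4.4 give $|W(x+iy)|\le2\sqrt e\,e^ss+o(1)$. Below the height $e^{-sp}$ we integrate (3.3) using (4.7). Since $s$ is arbitrary, (4.8) follows. ∎

### 4.3. The proof of Theorems 1.1 and 1.2

We prove (i)–(v) under our standing assumptions. Let $\widetilde X$ be the set of dominant summits with $\varepsilon\le e^{-p/4}$, on all components of $\partial\Omega$. Fix $s\in(0,1/10]$.

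*STEP 1. Dominant summits with $\varepsilon\le e^{-cp}$, where $c>0$ is fixed, have heights $M\to\sqrt e$. Hence $\varepsilon=e^{-p/2+o(p)}$, and they belong to $\widetilde X$ for $p$ large.*

Lemma 3.5 and (4.7) give $M\le\sqrt e+o(1)$. Lemma 3.5 and (4.8) give
$$M=|W(\xi+i\varepsilon)|+o(1)\le2\sqrt e\log M+o(1).$$
The function $2\sqrt e\log M-M$ is increasing on $[1,\sqrt e]$ and vanishes at $\sqrt e$. So $M\to\sqrt e$.

*STEP 2. For $p$ large,*
$$|u|<7s\quad\text{outside }\bigcup_{\xi\in\widetilde X}B_{e^{-sp}}(\xi). \tag{4.9}$$

Let $|u(x)|\ge7s$ and $r=e^{-2sp}$. By (4.8), $|W(x+ir)|\le4\sqrt e\,s+o(1)$, and $4\sqrt e<7$. By (3.3), (2.7) and (4.7),
$$|u(x)-W(x+ir)|\le C\big(r\sup\nolimits_{B_r(x)}F\big)^{1/2}+o(1).$$
Hence $\lambda\ge c_s/r$ somewhere in $B_r(x)$. Lemma 3.4 and Step 1 provide a point of $\widetilde X$ within $C_sKr<e^{-sp}$ of $x$.

*STEP 3. For $p$ large, each $\xi\in\widetilde X$ is the only critical point of $u$ in $B_{e^{-sp}}(\xi)$, and in this interval*
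$$|u(x)|=\sqrt e\,\Pi_p(|x-\xi|)+o(1). \tag{4.10}$$

We may assume that $u(\xi)>0$. By Step 1 and (4.7), Lemma 3.6 applies with $r=e^{-sp/2}$. It gives $W(\xi+id)=\sqrt e\,\Pi_p(d)+o(1)$ for $d\le r$, and $\mu(B_r(\xi)\cap\{u<0\})=o(1)$. So Lemma 4.2 yields
$$u\ge\sqrt e\,\Pi_p(d)-o(1)\quad\text{on }B_d(\xi),\qquad d\le e^{-sp}.$$
In particular $u\ge s$ on $B_{e^{-sp}}(\xi)$. By Lemma 3.3(b), any critical point in this interval satisfies $\lambda\ge1/(2\varepsilon)>2T$. It therefore lies in the hump of $\xi$, and equals $\xi$.

Thus $u$ is monotone on each side of $\xi$. Let $d=|x-\xi|$. By Lemma 4.1 there is a point $t$ between $\xi$ and $x$ with $u(t)=W(\xi+id)+o(1)$. Since $u(x)\le u(t)$, we obtain (4.10).

*STEP 4. Proof of (i), (iii), (iv) and (v).*

Steps 2 and 3 with $s=1/10$ show that $X_p=\widetilde X$, and that this set is finite. The trace inequality gives $E_p\le C\|u\|_\infty^{p-1}E_p$, so $\|u\|_\infty\ge1-o(1)$. By (4.9), $X_p\ne\emptyset$. As $s$ is arbitrary, Steps 1–3 give (i), (iv) and (v). By (iv), $m_p\le e^{o(p)}$.

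Let $I_\xi$ be the hump of $\xi\in X_p$. By monotonicity, $\lambda\le T$ on $B_{e^{-p/10}}(\xi)\setminus I_\xi$. Together with (4.9), this gives
$$p\int_{\partial\Omega\setminus\bigcup I_\xi}(|u|^p+|u|^{p+1})\,d\sigma\le Cp(7/10)^p+Cm_pTe^{-p/10}\le e^{-p/20}. \tag{4.11}$$
By Lemma 3.5, each hump contributes $2\pi e+o(1)$ to $pE_p$. This proves (iii).

*STEP 5. Proof of (ii).*

Write $\xi=\xi_p$. By the Green representation formula, the rescaled function equals
$$\frac p{u(\xi)}\int_{\partial\Omega}\big(G(\Psi_p(\varepsilon t),x)-G(\xi,x)\big)f(x)\,d\sigma(x).$$
Let $t$ range in a compact set. Outside $B_{e^{-p/10}}(\xi)$ the kernel is $O(\varepsilon e^{p/10})$, while $p\|f\|_{L^1}\le e^{o(p)}$. On $B_{e^{-p/10}}(\xi)\setminus I_\xi$ we have $p|f|\le CT$, and the kernel is bounded in $L^2$. So both parts contribute $o(1)$.

By Lemma 3.5 and (3.4), the integral over $I_\xi$ converges locally uniformly to
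$$\frac1\pi\int_{\mathbb R}\log\frac{|\tau|}{|t-(\tau,0)|}\;\frac{4\,d\tau}{4+\tau^2}=U(t).$$
The rescaled Neumann data are locally bounded in $C^{1/2}$ by Lemma 3.5. Schauder estimates then give convergence in $C^1_{loc}(\overline{\mathbb R^2_+})$.

*STEP 6. The converse.*

If (iv) holds, then $m_p\le e^{o(p)}$, and (iii) gives (H1). By (v), $u$ is bounded. Moreover, for each $\delta>0$, the set $\{|u|>\delta\}\subset\partial\Omega$ has length at most $Cm_pe^{-c\delta p}\to0$. This gives (H2), and completes the proof of Theorem 1.1.

Steps 1–5 are also valid under (H1) and (H3). Step 6 then proves Theorem 1.2. ∎

### 4.4. The proof of Theorem 1.3

Theorem 1.1 applies, and $m_p$ is bounded by (iii). Along a subsequence, $X_p=\{\xi_1,\dots,\xi_m\}$ with $\xi_j\to\bar x_j$, and $\sigma_j=\operatorname{sgn}u(\xi_j)$ is independent of $p$. By Lemma 3.5 and (4.11),
$$pf\,d\sigma\rightharpoonup2\pi\sqrt e\sum_j\sigma_j\delta_{\bar x_j},\qquad p\|f\|_{L^1(\partial\Omega)}\le C. \tag{4.12}$$
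The Green representation formula gives $p\|u\|_2\le C$. Together with (4.9) and elliptic estimates, it also gives the stated convergence of $pu$.

*The limit points are distinct.* Suppose that the least distance $d$ between two peaks tends to zero. Rescale by $d$ around one of these two peaks. By (iv), $\varepsilon_j/d\to0$ for all $j$. Along a subsequence, the peaks at distance $O(d)$ converge to points $\tau_1<\dots<\tau_k$ with $k\ge2$. We relabel the signs accordingly.

The rescaled errors in (2.4) and (2.6) are $O(d^{1/2})$ and $O(d)$, because $p\|u\|_2\le C$. So the rescaled functions $g$ converge to a holomorphic function $\gamma$ with
$$\gamma^2=4e\sum_{j=1}^k\frac1{(\tau_j-\zeta)^2},\qquad\operatorname{Im}\gamma=2\sqrt e\,\operatorname{Im}R(\zeta),\qquad R(\zeta):=\sum_{j=1}^k\frac{\sigma_j}{\tau_j-\zeta}.$$
Since $\gamma$ and $R$ vanish at infinity, $\gamma=2\sqrt e\,R$. Hence
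$$R(\zeta)^2=\sum_{j=1}^k(\tau_j-\zeta)^{-2}.$$
So $R$ has no real zeros. The signs $\sigma_j$ must therefore alternate, and $|\sum\sigma_j|\le1$. But letting $\zeta\to\infty$ gives $(\sum\sigma_j)^2=k\ge2$, a contradiction.

*Their location.* Fix $j$. Let $\chi\in C^\infty(\partial\Omega)$ equal $1$ near $\bar x_j$ and vanish near the other limit points. By (4.9),
$$p^2\int\chi u'f=-p^2\int\chi'F\to0 .$$
Insert the Green representation of $u$ and symmetrize. The left-hand side becomes
$$\frac12\iint k(x,t)\,pf(x)\,pf(t)\,dx\,dt,\qquad k(x,t)=\chi(x)\partial_xG(x,t)+\chi(t)\partial_tG(x,t).$$
The singular part of $k$ is $-\frac1\pi\frac{\chi(x)-\chi(t)}{x-t}$, so $k$ is continuous on $\partial\Omega\times\partial\Omega$. Near $\bar x_j$ we have $k(x,x)=\frac d{dx}H(x,x)$. By (4.12), the double integral converges to $2\pi^2e\,\partial_{x_j}\varphi_\sigma(\bar x_1,\dots,\bar x_m)$, which therefore vanishes. ∎

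### 4.5. The proof of Corollary 1.4

Let $\xi\in\partial\Omega$, and let $r\to0$ with $\log(1/r)=o(p)$. The function $\psi(x)=\Pi_p(|x-\xi|/r)$ is supported in $\{|x-\xi|\le r\}$ and satisfies
$$\|\psi\|_{H^1(\Omega)}^2\le\frac{2\pi+o(1)}p,\qquad\int_{\partial\Omega}\psi^{p+1}\,d\sigma\ge re^{-p/2}.$$
So the multiple of $\psi$ on the Nehari manifold has squared $H^1$ norm at most $(2\pi e+o(1))/p$.

(a) Least energy nodal solutions are the minimizers on the nodal Nehari set, obtained by the standard method of [5]. Two functions $\psi$ with disjoint supports give $pE_p\le4\pi e+o(1)$, so $m_p\le2$. As in Step 4 of Subsection 4.3, $\|u^\pm\|_\infty\ge1-o(1)$. So there is a peak of each sign, and Theorem 1.3 gives the result.

(b) Minimize on the Nehari manifold among the functions that change sign under the rotation of angle $\pi/k_p$. By symmetric criticality, minimizers solve (1.1). Using $2k_p$ copies of $\psi$ with $r=1/(pk_p)$, we get $pE_p\le(2\pi e+o(1))\,2k_p$. So (H1) holds.

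The boundary values contain only Fourier modes of order at least $k_p$. Hence $\|u\|_2^2\le CE_p/k_p\le C/p$, and (H2) holds. By symmetry, $m_p$ is a positive multiple of $2k_p$, and (iii) forces $m_p=2k_p$. ∎

## Appendix A. Some linear estimates

We use three known facts.

1. The Dirichlet-to-Neumann map of the Laplacian in $\Omega$ differs by a smoothing operator from $|D|$, acting on each component of $\partial\Omega$ in arclength [21, 13, 15].
2. The functions $H$ and $\nabla_xH$ are continuous on $\overline\Omega\times\partial\Omega$ [10, Appendix A], and $G$ is symmetric on $\partial\Omega\times\partial\Omega$.
3. In every smooth bounded planar domain $\Omega_0$, one has $p\inf\|v\|_{H^1(\Omega_0)}^2/\|v\|_{L^{p+1}(\partial\Omega_0)}^2\to2\pi e$ as $p\to+\infty$ [22].

Below, $|D|^{-1}$ is defined to be zero on locally constant functions.

**Lemma A.1.** *If $\Delta u=u$ in $\Omega$, then $\partial_\nu u=|D|u+b$, where*
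$$b=\tfrac12|D|^{-1}u+b_1,\qquad\|b_1\|_{H^2(\partial\Omega)}\le C\|u\|_2 .$$
*In particular (2.2) holds.*

*Proof.* We first bound norms by $C\|u\|_{H^{1/2}(\partial\Omega)}$. Let $\Delta v=u$ in $\Omega$ with $v=0$ on $\partial\Omega$. By fact 1, $b-\partial_\nu v$ is a smoothing operator applied to $u$.

Let $\psi$ be the harmonic extension of $|D|^{-1}u$, which is bounded in $H^2(\Omega)$. Let $d\in C^\infty(\overline\Omega)$ coincide with $\operatorname{dist}(\cdot,\partial\Omega)$ near the boundary. The function $q=u+\nabla d\cdot\nabla\psi$ has Laplacian bounded in $L^2(\Omega)$. By fact 1, its trace is bounded in every Sobolev norm. So $q$ is bounded in $H^2(\Omega)$.

Now $\Delta(v+\frac12d\psi)=q+\frac12\psi\Delta d$, and $v+\frac12d\psi$ vanishes on $\partial\Omega$. Hence this function is bounded in $H^4(\Omega)$, and its normal derivative $\partial_\nu v-\frac12\psi$ is bounded in $H^{5/2}(\partial\Omega)$.

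Thus $u\mapsto b_1$ maps $H^{1/2}$ into $H^{5/2}$. This operator is symmetric, so it also maps $H^{-5/2}$ into $H^{-1/2}$. By interpolation it maps $L^2$ into $H^2$. For (2.2), recall that $\mathcal H$ maps $L^\infty$ into $BMO$. ∎

**Lemma A.2.** *If $u$ solves (1.1) and $M=\|u\|_\infty$, then $\|[\mathcal H,b]u'\|_\infty\le CM^2\log(2+M^{p-1})$.*

*Proof.* Fix $x$ and put
$$k(\tau)=-\frac1L\cot\Big(\frac{\pi\tau}L\Big)\big(b(x+\tau)-b(x)\big).$$
Integrating by parts,
$$[\mathcal H,b]u'(x)=\int_{-L/2}^{L/2}k(\tau)u'(x+\tau)\,d\tau=-\int_{-L/2}^{L/2}k'(\tau)\big(u(x+\tau)-u(x)\big)\,d\tau .$$
The function $k$ is a fixed smooth function times $q(\tau)=\frac1\tau\int_x^{x+\tau}b'$, and $q'(\tau)=(b'(x+\tau)-q(\tau))/\tau$. By (2.2), for each $\rho\le L/2$,
$$\int_{\rho/2<|\tau|<\rho}|k'|\le C(\|b'\|_{BMO}+\|b'\|_{L^2})\le CM .$$
Since $\|u'\|_{L^2}\le C(M^p+M)$, the commutator is at most
$$CM\sum_{j\ge0}\min\{M,(M^p+M)2^{-j/2}\},$$
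which gives the claim. ∎

The next formula is a form of the Hamiltonian identity for boundary reactions of Cabré and Solà-Morales [2].

**Lemma A.3.** *For a smooth periodic function $\phi$, the primitive of $\phi'|D|\phi$ with zero mean is*
$$\frac2\pi\int_0^\infty\!\!\int_0^\infty\frac{(\phi(x)-\phi(x-s))(\phi(x)-\phi(x+s'))}{(s+s')^3}\,ds\,ds' .$$

*Proof.* Both expressions are quadratic in $\phi$ and commute with translations. We compare their symmetrized symbols on the pair $e^{ikx},e^{ilx}$.

For the primitive, the symbol is $|k||l|/(|k|+|l|)$ if $kl>0$, and $0$ otherwise. For the double integral, write $(s+s')^{-3}=\frac12\int_0^\infty\rho^2e^{-\rho(s+s')}d\rho$. The symbol is then
$$\frac1{2\pi}\int_{\mathbb R}\frac{kl\,d\rho}{(\rho+ik)(\rho-il)},$$
which has the same value by the residue theorem. ∎

**Lemma A.4.** *Let $v\in H^1(\mathbb R^2_+)$ be supported in a half-disc of radius $3r$ centered on $\partial\mathbb R^2_+$. Then, uniformly in $v$ and $r$,*
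$$\int|\nabla v|^2\ge\frac{2\pi e-o(1)}p\,r^{-2/(p+1)}\,\|v\|_{L^{p+1}(\mathbb R)}^2 .$$

*Proof.* Rescale so that the radius becomes $1/p$. Then $\int v^2\le Cp^{-2}\int|\nabla v|^2$. Apply fact 3 in a fixed domain $\Omega_0$ whose boundary contains a segment, and scale back. The extra factor $(3p)^{-2/(p+1)}$ tends to $1$. ∎
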